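\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Xtor}{(D/\Gamma)'_\Sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Fundamental groups of toroidal compactifications:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
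\maketitle

\begin{abstract}
We give a short proof of the formula of Kasparian and Sankaran for the
fundamental group of a toroidal compactification of $D/\Gamma$. The lattice
$\Gamma$ may have torsion and may be non-arithmetic, and the admissible fans
are arbitrary. We also determine the first Betti number when $\dim D>1$.
\end{abstract}

A non-compact quotient $D/\Gamma$ of a Hermitian symmetric space by a lattice
can be completed to a normal complex space $X=\Xtor$ by toroidal methods. The
fundamental group of $X$ is a quotient of $\Gamma$, and one would like to know
which elements of $\Gamma$ die in it. For a modular curve the answer is
classical: the kernel is generated by the elements of finite order and the
parabolic elements.

Kasparian and Sankaran~\cite{KS} gave the answer in general, by finding the
elements that have a fixed point on a simply connected ramified covering of
$X$. Here we obtain their result, Theorem~\ref{thm:main} below, without that
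covering and without computing any fixed point at the boundary.

The starting point is that their kernel has a simpler description: it is
generated by the elements of $\Gamma$ that have a power in the centre of the
unipotent radical of a rational maximal parabolic subgroup. Once this is
known, one inclusion follows from an explicit disc in $X$ and the other from
the pigeonhole principle.

\section{Background}\label{sect:background}

Throughout, $D=G/K$ is an irreducible Hermitian symmetric space of non-compact
type. The simple Lie group $G$ is the identity component of a real linear
algebraic group, $K$ is a maximal compact subgroup, and $\Gamma<G$ is a
non-uniform lattice. Toroidal compactifications of $D/\Gamma$ are due to Ash,
Mumford, Rapoport and Tai~\cite{AMRT} for arithmetic $\Gamma$. By Margulis'
theorem~\cite{Margulis} this leaves only the case of real rank~$1$, where $D$
is a ball, and for that we refer to Mok~\cite{Mok}.

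For a parabolic subgroup $Q$ we write $N_Q$ for the unipotent radical, $U_Q$
for the centre of $N_Q$ and $A_Q$ for a split component. We put $R_Q=N_QA_Q$
and $\Upsilon_Q=\Gamma\cap U_Q$. One calls $Q$ \emph{$\Gamma$-rational} if
$\Gamma$ meets $N_Q$ in a lattice. Let $\cP$ consist of the $\Gamma$-rational
maximal parabolic subgroups and $G$ itself, for which $R_G=U_G=1$. These are
the stabilisers of the rational boundary components, with $D$ counted among
them as in~\cite{AMRT}.

Following~\cite{KS}, let $\Upsilon$ be the group generated by the $\Upsilon_Q$
for $Q\in\cP$, and let $\Lambda$ be the group generated by those $\gamma$ for
which
\begin{equation}\label{eq:KS}
\gamma\in\Gamma\cap Q\quad\text{and}\quad
\gamma^k\in(R_Q\setminus N_Q)\cup U_Q
\qquad\text{for some }Q\in\cP,\ k\ge1.
\end{equation}
The formula of \cite[Theorem~4.3]{KS} is $\pi_1(X)=\Gamma/\Lambda\Upsilon$.
The case $Q=G$, which contributes the elements of finite order, is not
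mentioned explicitly in~\cite{KS}. It has to be allowed: the gluing that
defines $X$ uses it, and we show in Subsection~\ref{subsect:improper} that the
formula is false without it.

For neat arithmetic $\Gamma$ the formula is due to Sankaran~\cite{Sankaran}.
For any arithmetic $\Gamma$ it is shown in \cite{Sankaran} and \cite{GHS} that
$\Gamma$ surjects onto $\pi_1(X)$, and that the kernel contains $\Upsilon$ and
the elements of finite order. The preprint~\cite{Kasparian} is a forerunner
of~\cite{KS}. Related work includes that of Ji, Murty, Saper and
Scherk~\cite{JMSS} on reductive Borel--Serre and Satake compactifications, of
Eyssidieux~\cite{Eyssidieux} on orbifold compactifications of ball quotients,
and of Chen and Looijenga~\cite{CL}, who describe a stacky homotopy type of
$X$ in terms of the boundary strata.

The proof in~\cite{KS} takes from~\cite{Sankaran} a simply connected space
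$(D/\Upsilon)'_\Sigma$ with a properly discontinuous action of
$\Gamma/\Upsilon$, and applies Armstrong's theorem~\cite{Armstrong}. The fixed
points are then found by two inductions on boundary components, Brouwer's
theorem and calculations in refined Langlands coordinates. We use none of
these steps. All we take from the theory of toroidal compactification is the
definition of $X$ and the theorem that it exists.

Some of our ingredients are borrowed. The disc in
Proposition~\ref{prop:disc} generalises the contraction used for unipotent
elements in the proof of \cite[Theorem~1.4]{Sankaran}, and it comes from a
nilpotent orbit of the kind familiar from Hodge theory~\cite{Schmid}.
Extending a covering across a subset that does not locally disconnect is a
classical device: see Fox~\cite{Fox}. The simplification comes from combining
these with Lemma~\ref{lem:generators}, the Jordan decomposition and the
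counting argument of Proposition~\ref{prop:local}.

The paper is arranged as follows. Section~\ref{sect:parabolics} simplifies the
definition of $\Lambda$ and recalls the Siegel domain realisation of $D$.
Section~\ref{sect:toroidal} states what we need about $X$.
Section~\ref{sect:pi1} contains the proof of the formula and its consequence
for the first Betti number.

\section{Parabolic subgroups}\label{sect:parabolics}

For $Q\in\cP$ we identify $U_Q$ with its Lie algebra, a real vector space in
which $\Upsilon_Q$ is a lattice. We write $\exp(\zeta)$ when a vector
$\zeta\in U_Q\otimes\CC$ is to be regarded as a group element.

\subsection{Roots}\label{subsect:roots}

We recall the standard description of the groups $U_Q$: see
\cite[III.2--III.4]{AMRT}. Let $A$ be a maximal $\RR$-split torus of $G$, of
dimension $r$. In a suitable orthogonal basis $e_1,\dots,e_r$ of $\Lie(A)^*$
the roots are $\pm e_i\pm e_j$ for $i\ne j$, $\pm2e_i$, and possibly
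$\pm e_i$. For a subset $I\subset\{\pm e_1,\dots,\pm e_r\}$ with
$I\cap(-I)=\emptyset$, let $Q_I$ be the parabolic subgroup whose roots are
those having non-negative inner product with $\sum_{\alpha\in I}\alpha$. Then
$Q_\emptyset=G$, the other $Q_I$ are exactly the maximal parabolic subgroups
containing $A$, and
\begin{equation}\label{eq:roots}
\Lie(U_{Q_I})=\sum_{\alpha,\beta\in I}\mathfrak g_{\alpha+\beta}.
\end{equation}
In particular, for maximal $Q$ the group $A_Q\cong\RR_{>0}$ acts faithfully on
$U_Q$ by positive scalars. Also $Q$ is the normaliser of $U_Q$, because $Q$ is
maximal and $U_Q$ is not normal in $G$.

\subsection{Generators of $\Lambda$}\label{subsect:generators}

Consider the conjugation-invariant set
\[
\cS=\{\gamma\in\Gamma\mid \gamma^k\in U_Q
\text{ for some }Q\in\cP\text{ and some }k\ge1\}.
\]

\begin{lemma}\label{lem:generators}
If $\gamma\in\cS$, then $Q$ in this definition can be chosen to contain
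$\gamma$. The group $\Lambda\Upsilon$ equals $\Lambda$ and is generated
by~$\cS$.
\end{lemma}

\begin{proof}
We first show that the family $\{U_Q\mid Q\in\cP\}$ is closed under
intersection. Any two parabolic subgroups contain a common maximal $\RR$-split
torus \cite[Proposition~20.7]{Borel}, so two members of $\cP$ may be written
as $Q_I$ and $Q_J$. By~\eqref{eq:roots},
\[
U_{Q_I}\cap U_{Q_J}=U_{Q_{I\cap J}}.
\]
If $r=1$ then $Q_{I\cap J}$ is $Q_I$ or $G$. If $r>1$ then $\Gamma$ is
arithmetic, and $\Gamma$-rational means defined over $\QQ$; the intersection
is then defined over $\QQ$, and hence so is its normaliser $Q_{I\cap J}$. In
both cases $Q_{I\cap J}\in\cP$.

It follows that there is a unique smallest $U_Q$ containing $\gamma^k$. Since
$\gamma$ commutes with $\gamma^k$, it normalises this $U_Q$, so $\gamma\in Q$.

Thus every element of $\cS$ satisfies~\eqref{eq:KS}. Conversely, an element of
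$\Gamma\cap R_Q$ acts on $U_Q$ by a positive scalar and preserves the lattice
$\Upsilon_Q$, so it lies in $N_Q$. Hence~\eqref{eq:KS} implies $\gamma\in\cS$.
Finally, $\Upsilon_Q\subset\cS$ for all $Q\in\cP$.
\end{proof}

\subsection{Siegel domains}\label{subsect:siegel}

The complexification of $G$ acts on the compact dual $\check D\supset D$. For
$Q\in\cP$, the open set $\exp(U_Q\otimes\CC)D\subset\check D$ is a product
$(U_Q\otimes\CC)\times B_Q$ of complex manifolds, on which $U_Q\otimes\CC$
acts by translation in the first factor. In these coordinates
\begin{equation}\label{eq:siegel}
D=\{(\zeta,b)\mid \Im\zeta-h(b)\in C_Q\},
\end{equation}
where $h\colon B_Q\to U_Q$ is continuous and $C_Q\subseteq U_Q$ is a non-empty
open convex cone, invariant under $\Ad(Q)$: see \cite[III.4]{AMRT}. For $Q=G$
we have $C_G=\{0\}$ and $B_G=D$.

\section{Toroidal compactifications}\label{sect:toroidal}

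Fix a $\Gamma$-admissible family $\Sigma=\{\Sigma(Q)\}_{Q\in\cP}$, in the
sense of \cite[Definition~III.5.1]{AMRT}. Each $\Sigma(Q)$ is a fan of
$\Upsilon_Q$-rational polyhedral cones, which lie in $\overline{C_Q}$ and
cover $C_Q$. The other admissibility conditions matter to us only because they
ensure that $X$ exists. We do not assume that the fans are smooth.

\subsection{Partial compactifications}\label{subsect:partial}

The fan $\Sigma(Q)$ defines a torus embedding $\TT_{\Sigma(Q)}$ of
$\TT=(U_Q\otimes\CC)/\Upsilon_Q$. The partial compactification $Z_Q$ is the
interior of the closure of $D/\Upsilon_Q$ in $\TT_{\Sigma(Q)}\times B_Q$. Let
$\epsilon_Q\colon D\to D/\Upsilon_Q\subseteq Z_Q$ be the natural map. The next
lemma is well known, and we prove it for completeness.

\begin{lemma}\label{lem:limit}
Let $y\in D$ and $w\in C_Q$. Then $\exp(\tau w)y\in D$ for $\Im\tau\ge0$, and
$\epsilon_Q(\exp(\tau w)y)$ tends to a single point of $Z_Q$ as
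$\Im\tau\to\infty$, uniformly in $\Re\tau$.
\end{lemma}

\begin{proof}
If $y=(\zeta,b)$ then $\exp(\tau w)y=(\zeta+\tau w,b)$, which is in $D$
by~\eqref{eq:siegel}. Choose $\sigma\in\Sigma(Q)$ containing $w$, and
generators $\chi_1,\dots,\chi_l$ of the monoid of integral linear forms that
are non-negative on $\sigma$. The characters $t_j=e^{2\pi i\chi_j}$ embed the
affine chart $\TT_\sigma$ as a closed subset of $\CC^l$. Each
$t_j(\zeta+\tau w)=t_j(\zeta)e^{2\pi i\tau\chi_j(w)}$ is constant or tends
uniformly to $0$, so the limit exists in $\TT_\sigma\times B_Q$.

For $\delta>0$ the limit lies in the open set $O$ of points $(t,b')$ with
$|h(b')-h(b)|<\delta$ and $|t_j|<e^{2\pi\delta}|t_j(\zeta)|$ for all $j$. If
$(\zeta',b')$ represents a point of $O\cap(\TT\times B_Q)$, then
$\chi_j(\Im\zeta'-\Im\zeta)>-\delta$ for all $j$, so the distance from
$\Im\zeta'-\Im\zeta$ to $\sigma$ is at most a constant times $\delta$. As
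$C_Q$ is open and $C_Q+\sigma\subseteq C_Q$, for small $\delta$ all these
points satisfy~\eqref{eq:siegel}. They are dense in $O$, so $O\subseteq Z_Q$.
\end{proof}

\subsection{The existence theorem}\label{subsect:existence}

The space $X=\Xtor$ is obtained by gluing the countably many spaces $Z_Q$
along countably many local isomorphisms. These are the maps
$Z_Q\to Z_{\gamma Q\gamma^{-1}}$ induced by $\gamma\in\Gamma$, and the
extensions $Z_Q\to Z_P$ of the coverings $D/\Upsilon_Q\to D/\Upsilon_P$ for
adjacent boundary components. Let $p\colon D\to D/\Gamma\subset X$ be the
quotient map.

\begin{theorem}[{\cite[III.5]{AMRT}, \cite{Mok}}]\label{thm:existence}
The space $X$ is a compact normal Hausdorff complex space, in which $D/\Gamma$
is the complement of a nowhere dense closed analytic subset. The natural maps
$\pi_Q\colon Z_Q\to X$ are holomorphic and satisfy $\pi_Q\epsilon_Q=p$, and
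their images cover~$X$.
\end{theorem}

In the non-arithmetic case one applies~\cite{Mok} to a neat normal subgroup of
finite index and takes the finite quotient. See \cite[Sections~2.1 and~3]{Ma}
for a summary of the arithmetic case which allows $G$ to have a centre.

We record two immediate consequences.
\begin{itemize}
\item[(a)] The fibres of $\pi_Q$ are closed and discrete, since they are
countable analytic sets.
\item[(b)] If $V$ is a non-empty connected open subset of $X$, or of a
covering space of $X$, then the part of $V$ lying over $D/\Gamma$ is dense and
connected. Indeed, a nowhere dense analytic subset cannot disconnect a normal
complex space \cite[Chapter~7, \S4]{GR}.
\end{itemize}

\section{The fundamental group and first Betti number}\label{sect:pi1}

\subsection{The fundamental group}\label{subsect:pi1}

Regard $\pi_1(X)$ as the deck group of the universal covering
$\widetilde X\to X$. As $D$ is simply connected, $p$ lifts to a map
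$\tilde p\colon D\to\widetilde X$, and the equation
$\tilde p\circ\gamma=\varphi(\gamma)\circ\tilde p$ defines a homomorphism
\[
\varphi\colon\Gamma\longrightarrow\pi_1(X).
\]
For any $y\in D$ and any path in $D$ from $y$ to $\gamma y$, we have
$\varphi(\gamma)=1$ if and only if the image of the path is a null-homotopic
loop in $X$.

\begin{theorem}\label{thm:main}
For every non-uniform lattice $\Gamma<G$ and every $\Gamma$-admissible family
$\Sigma$, the map $\varphi$ is surjective with kernel
$\Lambda\Upsilon=\Lambda=\langle\cS\rangle$. Thus
\[
\pi_1(\Xtor)\cong\Gamma/\Lambda\Upsilon.
\]
\end{theorem}

\begin{proof}
The open sets $g\tilde p(D)$, for $g\in\pi_1(X)$, cover the part of
$\widetilde X$ over $D/\Gamma$. Two of them, $g\tilde p(D)$ and
$g'\tilde p(D)$, coincide if $g\varphi(\Gamma)=g'\varphi(\Gamma)$ and are
disjoint otherwise. By~(b) there is only one coset, so $\varphi$ is
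surjective.

Proposition~\ref{prop:disc} below shows that $\cS\subseteq\Ker\varphi$. By
Lemma~\ref{lem:generators}, it remains to prove $\Ker\varphi\subseteq\Lambda$.
We do so by constructing a covering of $X$ with fibre the discrete group
$H=\Gamma/\Lambda$.

By Proposition~\ref{prop:local} below, $X$ is covered by connected open sets
$V$ such that some component $\Omega$ of $p^{-1}(V)$ has its stabiliser in
$\Lambda$. The group $\Gamma$ permutes the components of $p^{-1}(V)$
transitively, because $V\cap(D/\Gamma)$ is connected. So
$f_V(\gamma\Omega)=\gamma\Lambda$ defines a locally constant
$\Gamma$-equivariant map $f_V\colon p^{-1}(V)\to H$.

For two such sets, $f_V(y)^{-1}f_{V'}(y)$ is $\Gamma$-invariant, so it is a
locally constant function on $V\cap V'\cap(D/\Gamma)$. By~(b) it extends
uniquely to a locally constant function $c_{VV'}\colon V\cap V'\to H$, and
$c_{VV'}c_{V'V''}=c_{VV''}$ by density. Gluing the sets $V\times H$ by
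$(x,g)\mapsto(x,g\,c_{VV'}(x))$ gives a covering space of $X$, and the maps
$y\mapsto(p(y),f_V(y))$ fit together to give a lift of $p$ to it. A
null-homotopic loop has closed lifts. So $\varphi(\gamma)=1$ implies
$f_V(\gamma y)=f_V(y)$ for $y\in p^{-1}(V)$, that is, $\gamma\in\Lambda$.
\end{proof}

We now prove the two propositions.

\begin{proposition}\label{prop:disc}
If $\gamma\in\cS$ then $\varphi(\gamma)=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generators} we may suppose that $\gamma\in Q$ and
$\gamma^k=\exp(u)$ with $u\in U_Q$. Then $\Ad(\gamma)u=u$, so the element
$s=\exp(-u/k)\gamma$ of $G$ satisfies $s^k=1$. By Cartan's fixed point
theorem, $s$ fixes some $y\in D$.

On the abelian group $U_Q$ we have $\Ad(\gamma)=\Ad(s)$. This map has finite
order and preserves both $\Upsilon_Q$ and $C_Q$, so by summing the orbit of
any point of $\Upsilon_Q\cap C_Q$ we get a fixed vector
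$c\in\Upsilon_Q\cap C_Q$. For every large integer $n$, the vector $w=u/k+nc$
lies in $C_Q$ and is fixed by $\Ad(s)$. The element
$\gamma_n=\exp(nc)\gamma=\exp(w)s$ of $\Gamma$ therefore satisfies
\[
\gamma_n\exp(\tau w)y=\exp\big((\tau+1)w\big)y\qquad(\Im\tau\ge0).
\]
Hence $p(\exp(\tau w)y)$ is a continuous function of $q=e^{2\pi i\tau}$ on the
punctured disc $0<|q|\le1$. It extends continuously to $q=0$, by
Lemma~\ref{lem:limit} and the equality $p=\pi_Q\epsilon_Q$. The boundary of
this disc in $X$ is the image of a path from $y$ to $\gamma_ny$, so
$\varphi(\gamma_n)=1$.

Comparing $n$ with $n+1$ gives $\varphi(\exp c)=1$, and so
$\varphi(\gamma)=1$.
\end{proof}

\begin{proposition}\label{prop:local}
Every $x\in X$ has a connected open neighbourhood $V$ such that the stabiliser
in $\Gamma$ of some component $\Omega$ of $p^{-1}(V)$ is contained in~$\cS$.
\end{proposition}

\begin{proof}
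Write $x=\pi_Q(z)$. By~(a), $z$ has a compact neighbourhood $W$ in $Z_Q$ that
contains no other point over $x$. Let $V$ be a connected open neighbourhood of
$x$ that misses the compact set $\pi_Q(\partial W)$. Since $D/\Upsilon_Q$ is
dense in $Z_Q$, there is a point $y\in p^{-1}(V)$ with $\epsilon_Q(y)\in W$.
Let $\Omega$ be its component. The connected set $\epsilon_Q(\Omega)$ meets
$W$ and misses $\partial W$, so it lies in $W$.

Suppose that $\gamma\Omega=\Omega$. Then all the points
$\epsilon_Q(\gamma^jy)$ lie in $W\cap\pi_Q^{-1}(p(y))$, which is finite
by~(a). Since $y$ has finite stabiliser in $\Gamma$, there are only finitely
many cosets $\Upsilon_Q\gamma^j$. Thus $\Upsilon_Q\gamma^i=\Upsilon_Q\gamma^j$
for some $i>j$, and $\gamma^{i-j}\in\Upsilon_Q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The improper parabolic subgroup}\label{subsect:improper}

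Let $\Lambda_0$ be defined by~\eqref{eq:KS} with $Q=G$ excluded. It contains
$\Upsilon$, and $\Lambda$ is generated by $\Lambda_0$ and the elements of
finite order. By Theorem~\ref{thm:main}, $\varphi$ induces an isomorphism
$\Gamma/\Lambda_0\Upsilon\to\pi_1(X)$ exactly when $\Lambda_0$ contains all
elements of finite order. This holds for torsion-free $\Gamma$, but not in
general.

For example, let $\Gamma=\Gamma_0(7)<\SL_2(\ZZ)$. The lower right entry
defines a surjection $\Gamma\to(\ZZ/7)^\times/\{\pm1\}\cong\ZZ/3$. An element
of $\Gamma$ that fixes a cusp has eigenvalues $\pm1$, so it is in the kernel.
Hence $\Gamma/\Lambda_0\Upsilon$ is non-trivial, whereas
$X=X_0(7)\cong\PP^1$.

The two groups can also differ in higher dimension. Let $\Gamma<\Sp_4(\ZZ)$ be
generated by the principal congruence subgroup $\Gamma(2)$ and an element $g$
of order~$5$. The fifth cyclotomic polynomial is irreducible modulo~$2$, so no
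element of $\Gamma\setminus\Gamma(2)$ preserves a proper non-zero subspace of
$\QQ^4$. Hence $\Lambda_0\subseteq\Gamma(2)$, and
$g\in\Lambda\setminus\Lambda_0$.

\subsection{The first Betti number}\label{subsect:betti}

In \cite[Corollary~4.5]{KS} the first Betti number of $X$ is bounded above and
below, and is computed for neat $\Gamma$; compare also~\cite{Kasparian}. The
description of $\Lambda$ by means of $\cS$ shows that the upper bound is
always attained.

\begin{corollary}\label{cor:betti}
If $\dim_\CC D>1$, then $\rk H_1(\Xtor,\ZZ)=\rk H_1(D/\Gamma,\ZZ)$.
\end{corollary}

\begin{proof}
The map $\varphi$ factors as $\Gamma\to\pi_1(D/\Gamma)\to\pi_1(X)$, and the
first map is surjective by the argument used for $\varphi$. So it is enough to
show that every element of $\cS$ has finite order in $\Gamma/[\Gamma,\Gamma]$.
By the definition of $\cS$ we need only consider elements of $\Upsilon_Q$ with
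$Q\ne G$.

If $G$ has real rank at least~$2$, then $\Gamma/[\Gamma,\Gamma]$ is finite by
Kazhdan's theorem~\cite{Kazhdan}. Otherwise $D$ is a ball of dimension at
least~$2$ and $N_Q$ is a Heisenberg group, and we argue as in~\cite{KS}. The
lattice $\Gamma\cap N_Q$ is Zariski dense in $N_Q$, so it is not abelian. Its
commutator subgroup is therefore a non-trivial subgroup of
$\Upsilon_Q\cong\ZZ$, and has finite index.
\end{proof}

\end{document}
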